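\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\GB}{\mathcal{GB}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Regular integral blocks of bounded representations of $\mathfrak{sl}(n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
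We describe by explicit quivers with relations all regular integral blocks of the categories of weight and generalized weight $\mathfrak{sl}(n+1)$-modules with bounded weight multiplicities, including the blocks of the finite-dimensional modules. This is the case left open by Grantcharov and Serganova. We also find the extensions between simple modules and the representation type of these blocks.

\medskip
\noindent 2020 MSC: 17B10, 16G20, 16G60

\noindent Keywords and phrases: bounded weight module, block, quiver, translation functor, Weyl algebra
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\mathfrak{sl}(n+1)$. The simple weight $\g$-modules with finite weight multiplicities were classified by Mathieu \cite{M}. A central place in that work is occupied by the \emph{bounded} modules, whose weight multiplicities are uniformly bounded. Among them are the cuspidal modules, on which all root vectors are bijective. Grantcharov and Serganova \cite{GS1} described the blocks of cuspidal weight modules by quivers with relations, and proposed the category $\B$ of all bounded weight modules as the next problem. The same problem arises for the category $\GB$ of bounded generalized weight modules.

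The theorem of \cite{GS1} has since been extended in two directions. Mazorchuk and Stroppel \cite{MS} described the blocks of cuspidal generalized weight modules; for related results on minimal $W$-algebras see \cite{P}. Grantcharov and Serganova \cite{GS2} described the blocks of $\B$ and $\GB$ with singular or non-integral central character, and stated the regular integral case as open. Bounded modules are also Gelfand--Tsetlin modules, and the much larger categories of the latter are governed by KLRW algebras \cite{KTWWY,SW}. To our knowledge, no presentation of the regular bounded blocks has been derived from that description.

In this paper we solve the regular integral case. The case $n=1$ is classical \cite{Dr}, so we assume throughout that $n\geq2$. To state the answer we need some notation.

Let $I=\{0,\dots,n\}$, $R=\C[[z_0,\dots,z_n]]$ and $z=z_0+\dots+z_n$. For $J\subsetneq I$ let $\PP_J$ be the set of all subsets of $J$, and let $\PP_I$ be the set of nonempty proper subsets of $I$. Denote by $A_J$ the $R$-algebra with basis $s_{T',T}$, where $T,T'\in\PP_J$, and with nonzero products
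\begin{equation}\label{cube}
s_{T'',T'}\,s_{T',T}=\Big(\prod_{i\in(T\triangle T')\cap(T'\triangle T'')}z_i\Big)s_{T'',T}.
\end{equation}
These are versions of the hypercube algebras of \cite{GS2}. An $A_J$-module $M$ is the direct sum of the spaces $M_T=s_{T,T}M$.

If $J=I$, put $C^p(M)=\bigoplus_{|T|=p}M_T$ for $1\leq p\leq n$. Define
\[
d:C^p(M)\to C^{p+1}(M),\qquad \iota:C^{p+1}(M)\to C^p(M)
\]
to be the maps with components $\pm s_{T\cup\{i\},T}$ and $\pm s_{T,T\cup\{i\}}$, $i\notin T$, where both signs are $(-1)^{|\{k\in T\,:\,k<i\}|}$.

We now define a category $\K_J$. An object $Y$ consists of finite-dimensional $A_J$-modules $Y_1,\dots,Y_n$ and $A_J$-homomorphisms $\varphi:Y_j\to Y_{j+1}$, $\psi:Y_{j+1}\to Y_j$ such that
\begin{equation}\tag{R1}
\varphi^2=\psi^2=0,\quad \varphi\psi\varphi=z\varphi,\quad \psi\varphi\psi=z\psi,\quad
\varphi\psi+\psi\varphi=z\ \text{ on $Y_j$ for }1<j<n.
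\end{equation}
If $J=I$, it includes in addition a finite-dimensional space $Y_*$ and linear maps $\alpha_j:Y_*\to C^j(Y_j)$, $\beta_j:C^j(Y_j)\to Y_*$, $1\leq j\leq n$, such that
\begin{gather}
\beta_{j+1}d=\beta_j\psi,\qquad \beta_j\iota=\beta_{j+1}\varphi,\tag{R2}\\
d\alpha_j=\psi\alpha_{j+1},\qquad \iota\alpha_{j+1}=\varphi\alpha_j,\tag{R3}\\
\begin{gathered}
\alpha_j\beta_j=(-1)^j(d\iota+\varphi\psi-z),\qquad \alpha_i\beta_j=0\ \text{ if }|i-j|>1,\\
\alpha_{j+1}\beta_j=(-1)^{j+1}d\varphi,\qquad \alpha_j\beta_{j+1}=(-1)^{j+1}\iota\psi.
\end{gathered}\tag{R4}
\end{gather}
Here $\varphi\psi$ means $z-\psi\varphi$ on $Y_1$, and $d\iota$ means $z-\iota d$ on $C^1$. Morphisms are the collections of linear maps commuting with all the structure. We write $Y_{j,T}=(Y_j)_T$, and for $|T|=j$ we denote by $\alpha_T:Y_*\to Y_{j,T}$ and $\beta_T:Y_{j,T}\to Y_*$ the components of $\alpha_j$ and $\beta_j$.

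Let $\Gamma_J$ be the graph with vertices $(j,T)$, where $1\leq j\leq n$ and $T\in\PP_J$, and with one more vertex $*$ if $J=I$. Its edges join
\[
(j,T)\text{ to }(j+1,T),\qquad (j,T)\text{ to }(j,T')\text{ if }|T\triangle T'|=1,\qquad *\text{ to }(|T|,T).
\]
Then $\K_J$ is a category of nilpotent representations of a quiver with relations: the quiver is the double of $\Gamma_J$, with loops $z_0,\dots,z_n$ at each $(j,T)$ (see Lemma \ref{pres} and Section \ref{ext}).

We identify weights of $\g$ with vectors in $\C^{n+1}$ whose coordinates sum to zero. Let $\GB^\chi_{\bar\nu}$ and $\B^\chi_{\bar\nu}$ be the subcategories of modules with generalized central character $\chi$ and support in the coset $\bar\nu$ of the root lattice. Every regular integral central character is the central character $\chi_\lambda$ of a simple module with dominant integral highest weight $\lambda$.

\begin{theorem}\label{main}
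Let $\lambda$ be dominant integral, let $\nu$ be any weight, and put $J=\{i\in I:\nu_i-\lambda_i\in\Z\}$.

(a) The category $\GB^{\chi_\lambda}_{\bar\nu}$ is equivalent to $\K_J$.

(b) The subcategory $\B^{\chi_\lambda}_{\bar\nu}$ corresponds to the objects on which $z_0=\dots=z_n$ and for which, if $J=I$, the operator $\sum_{T\ni i}(-1)^{|T|}\beta_T\alpha_T$ does not depend on $i\in I$.

(c) Both categories are blocks. The first is always wild. The second is tame if $J=\varnothing$ and wild otherwise.
\end{theorem}

The cuspidal blocks are those with $J=\varnothing$. In that case part (b) gives the quiver of \cite[Theorem 1.1(b)]{GS1}, whose two loops are $z-\psi\varphi$ on $Y_1$ and $z-\varphi\psi$ on $Y_n$, and part (a) gives the regular blocks of \cite{MS}. The cases $J\neq\varnothing$ are the new ones. Together with \cite{GS2} they complete the description of the blocks of $\B$ and $\GB$. The case $J=I$ is the block of a finite-dimensional simple module, which corresponds to the vertex $*$.

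As in \cite{GS1} and \cite{MS}, we reach the regular blocks by translation from singular ones. We realize the $n$ translations out of the walls as the terms of one de Rham complex, which gives (R1). The maps $\alpha_j$ and $\beta_j$ are adjunction morphisms, and their relations come from a symmetric trace of the kind familiar for zigzag algebras \cite{HK}. The finite-dimensional module is killed by all translations to the walls, and we account for it using $H^2(\g,\C)=0$. The way the vertex $*$ is attached is in the spirit of the gluing construction of MacPherson and Vilonen \cite{MV}.

Section \ref{prelim} contains the notation and the facts we need about the Weyl algebra. In Section \ref{sing} we give a short proof of the equivalence of \cite{GS2} in the form used later. Section \ref{trans} computes the relations between translation functors. Parts (a) and (b) of Theorem \ref{main} are proved in Section \ref{reg}. In Section \ref{ext} we find the extensions between simple modules and prove part (c).

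\section{Bounded representations and the Weyl algebra}\label{prelim}

We work over $\C$ and mostly keep the notation of \cite{GS1}. Let $E_{pq}$, $p,q\in I$, be the matrix units, $\h\subset\g$ the diagonal subalgebra and $V$ the natural module. Let $\e_0,\dots,\e_n$ be the standard basis of $\C^{n+1}$, put $|\mu|=\sum\mu_i$, and let $\gamma:\C^{n+1}\to\h^*=\{\mu:|\mu|=0\}$ be the projection along $\sum\e_i$. Put $\rho=(n,n-1,\dots,0)$. If $|\mu|=|\mu'|$, then $\chi_{\gamma(\mu)}=\chi_{\gamma(\mu')}$ exactly when $\mu+\rho$ is a permutation of $\mu'+\rho$.

We write $\chi^a=\chi_{\gamma(a\e_0)}$, and call $a\in\C$ \emph{admissible} if $a\notin\Z$ or $a\in\{-1,\dots,-n\}$. For such $a$ the character $\chi^a$ is non-integral or singular.

The category $\GB$ consists of the $\g$-modules $X$ of finite length that are direct sums of generalized weight spaces $X^{(\mu)}$ of bounded dimension. Its subcategory $\B$ consists of the modules semisimple over $\h$. Both are stable under tensoring with finite-dimensional modules, because a bounded weight module with support in one coset has finite length \cite[Lemma 3.3]{M}. The category $\GB$ is closed under extensions of $\g$-modules. We denote by $X^\chi$ the summand of $X$ with generalized central character $\chi$, and call $X$ \emph{trivial} if $\g X=0$.

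Let $A_J$-mod be the category of finite-dimensional $A_J$-modules. By \eqref{cube}, the center of $A_J/(z_0,\dots,z_n)^kA_J$ is $R/(z_0,\dots,z_n)^k$. Hence the endomorphism ring of the identity functor of $A_J$-mod is $R$.

\begin{lemma}\label{pres}
The $R$-algebra $A_J$ is generated by the idempotents $s_{T,T}$ and the arrows $s_{T',T}$ with $|T\triangle T'|=1$. The defining relations for the arrows are $s_{T,T'}s_{T',T}=z_is_{T,T}$ for $T\triangle T'=\{i\}$, and the equality of any two shortest paths with the same ends.
\end{lemma}

\begin{proof}
Any $T,T'\in\PP_J$ are joined in $\PP_J$ by a path of length $|T\triangle T'|$. This is clear unless $J=I$ and there exist $i\in T\setminus T'$ and $k\in T'\setminus T$. In that case $T\setminus\{i\}$ or $T\cup\{k\}$ lies in $\PP_I$, since $n\geq2$, and induction applies. The product along such a path is $s_{T',T}$, which proves generation.

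If a shortest path followed by an arrow is no longer shortest, we can replace that path by a shortest one ending with the reverse arrow. Thus the relations reduce every path to a monomial in the $z_i$ times a shortest path.
\end{proof}

Let $\D$ be the Weyl algebra with generators $t_i,\partial_i$, $i\in I$. Put $\theta_i=t_i\partial_i$ and $E=\sum\theta_i$, and let $\D^E$ be the centralizer of $E$. The formula $E_{pq}\mapsto t_p\partial_q$ defines a surjection $U(\mathfrak{gl}(n+1))\to\D^E$. We recall the standard description of generalized weight $\D$-modules (cf. \cite{BBF,GS2}).

Fix $\mu\in\C^{n+1}$ and put $J=J(\mu)=\{i:\mu_i\in\Z\}$. Consider $\D$-modules that are direct sums of finite-dimensional generalized eigenspaces of $(\theta_0,\dots,\theta_n)$ with eigenvalues $\xi\in\mu+\Z^{n+1}$, and let $z_i$ act as the nilpotent part of $\theta_i$. These modules are the representations, by finite-dimensional $R$-modules, of an $R$-linear category $\mathcal W$ with objects $\xi$. Its morphisms from $\xi$ to $\xi'$ form the free $R$-module of rank one
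\[
\D^{\xi'-\xi}\otimes_{\C[\theta_0,\dots,\theta_n]}R,\qquad \theta_i\mapsto\xi_i+z_i,
\]
where $\D^{\xi'-\xi}$ is the subspace of $\D$ of weight $\xi'-\xi$.

Both composites of $t_i:\xi\to\xi+\e_i$ and $\partial_i:\xi+\e_i\to\xi$ equal $\xi_i+1+z_i$, which is invertible unless $\xi_i=-1$. So two objects are isomorphic if they have the same \emph{type} $\{i\in J:\xi_i<0\}$. For $T\subset J$ let $\mu^T$ have coordinates $-1$ on $T$, $0$ on $J\setminus T$, and $\mu_i$ for $i\notin J$. The generators
\[
s_{T',T}=\prod_{i\in T'\setminus T}\partial_i\prod_{i\in T\setminus T'}t_i:\ \mu^T\to\mu^{T'}
\]
multiply according to \eqref{cube}. Thus $A_J$ is the algebra of the full subcategory of $\mathcal W$ on the objects $\mu^T$, $T\in\PP_J$.

Induction from this subcategory takes $M\in A_J$-mod to a $\D$-module $\widetilde M$ with $\widetilde M^{(\mu^T)}=M_T$ for $T\in\PP_J$. For $a\in|\mu|+\Z$ define the $\D^E$-module
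\[
M[a]=\bigoplus_{|\xi|=a}\widetilde M^{(\xi)}.
\]

\begin{lemma}\label{weyl}
If $a$ is admissible, then $M\mapsto M[a]$ is an equivalence from $A_J$-mod to the category of generalized weight $\D^E$-modules with finite multiplicities and weights in $\{\xi\in\mu+\Z^{n+1}:|\xi|=a\}$.
\end{lemma}

\begin{proof}
The latter modules are the representations of the full subcategory of $\mathcal W$ on the objects with $|\xi|=a$. So it suffices to see that the types of these objects are exactly the elements of $\PP_J$. If $J\neq I$, every type occurs, as we can adjust a coordinate outside $J$. If $J=I$, then $-n\leq a\leq-1$. The type $\varnothing$ forces $|\xi|\geq0$, the type $I$ forces $|\xi|\leq-n-1$, and all other types occur.
\end{proof}

Let $\F_\nu$ be the component of degree $|\nu|$ of $t^\nu\C[t_0^{\pm1},\dots,t_n^{\pm1}]$. Restricting the $\D$-module $t^\mu\C[t_0^{\pm1},\dots,t_n^{\pm1}]$ to the weights $\mu^T$ gives an $A_J$-module $F$. We have $F[a]=\F_\nu$ whenever $\nu\in\mu+\Z^{n+1}$ and $a=|\nu|$ is admissible. The simple $A_J$-modules are the one-dimensional modules $S_T$, $T\in\PP_J$, and each occurs in $F$.

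Let $\mathfrak l\cong\mathfrak{gl}(n)$ be the span of the $E_{pq}$ with $p,q\geq1$.

\begin{lemma}\label{count}
Let $W$ be a finite-dimensional rational $GL(n+1)$-module on which the identity matrix of $\mathfrak{gl}(n+1)$ acts by a scalar $b$.

(i) The module $\F_\nu\otimes W$ has a filtration with one factor for each simple $(\C E_{00}\oplus\mathfrak l)$-constituent $W_\tau$ of $W$, where $\tau$ denotes the highest weight. This factor has central character $\chi_{\gamma(|\nu|\e_0+\tau)}$, and every weight of $\F_\nu\otimes W$ has multiplicity $\dim W_\tau$ in it.

(ii) If $a=|\nu|+b$ is admissible, then every weight of $\F_\nu\otimes W$ has multiplicity $\dim W^{\mathfrak l}$ in $(\F_\nu\otimes W)^{\chi^a}$.
\end{lemma}

\begin{proof}
Part (i) is \cite[Remarks 2.1, 2.2 and Lemma 2.3]{GS1}, which hold for arbitrary $\nu$.

For (ii), the last $n$ entries of $|\nu|\e_0+\tau+\rho$ are strictly decreasing integers, while the only integers among the entries of $a\e_0+\rho$ are $n-1,\dots,0$. The two vectors have the same sum. Hence one is a permutation of the other exactly when $\tau_1=\dots=\tau_n=0$.
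\end{proof}

We use the following consequence of Mathieu's classification.

\begin{theorem}[\cite{M}]\label{mathieu}
If $a$ is admissible, every simple bounded module with central character $\chi^a$ is a subquotient of some $\F_\nu$ with $|\nu|=a$.
\end{theorem}

Indeed, such a module is infinite-dimensional, so it lies in an irreducible semisimple coherent family \cite[Proposition 4.8]{M}. There is at most one such family with a given singular or non-integral central character \cite[\S8]{M}. For $\chi^a$ it is the semisimplification of the family formed by the $\F_\nu$ with $|\nu|=a$.

\section{Singular and non-integral central characters}\label{sing}

The following result is due to Grantcharov and Serganova \cite{GS2}, who deduce it from \cite{MS} by twisted localization. We give a direct proof.

\begin{proposition}\label{wall}
Let $a=|\nu|$ be admissible and $J=J(\nu)$. Then $M\mapsto M[a]$ is an equivalence from $A_J$-mod to $\mathcal S=\GB^{\chi^a}_{\overline{\gamma(\nu)}}$. The nilpotent part of $\sum h_iE_{ii}\in\h$ acts on $M[a]$ as $\sum h_iz_i$.
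\end{proposition}

\begin{proof}
The composition factors of $M[a]$ occur in $\F_\nu$, so $M[a]\in\mathcal S$. The last assertion holds by definition. Every $X\in\mathcal S$ satisfies $X=\g X$, since $\chi^a\neq\chi^0$. Hence $X$ is spanned by the images of the root vectors.

The kernel of $U(\mathfrak{gl}(n+1))\to\D^E$ is generated by the Capelli minors
\[
m_{pqrs}=E_{pq}E_{rs}-E_{ps}E_{rq}-\delta_{qr}E_{ps}+\delta_{sr}E_{pq}.
\]
Indeed, they lie in the kernel, and their symbols generate the ideal of the variety of matrices of rank at most one, whose coordinate ring is $\operatorname{gr}\D^E$. For distinct $p,q,r$ the relation $m_{pqqr}=0$ reads
\begin{equation}\label{three}
E_{pq}E_{qr}=E_{pr}(E_{qq}+1).
\end{equation}
Since $E_{qq}-E/(n+1)\in\h$, the element $E_{pr}E$ lies in the image of $U(\g)$. Therefore every $\g$-homomorphism from a $\D^E$-module belonging to $\mathcal S$ to any other $\D^E$-module commutes with $E$. By Lemma \ref{weyl}, our functor is fully faithful.

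Now let $X\in\mathcal S$. The action map $(\g\otimes X)^{\chi^a}\to X$ is surjective, so its kernel is an exact functor of $X$. This functor vanishes on $\F_\nu$ by Lemma \ref{count}(ii), because $\dim\g^{\mathfrak l}=1$. By Theorem \ref{mathieu} it vanishes on $\mathcal S$. Thus every $\g$-map $\g\otimes X\to X$ is the action followed by an endomorphism of $X$.

Next write $\Lambda^2V\otimes\Lambda^2V^*=\C\oplus\g\oplus W$. Since $\dim\End_{\mathfrak l}(\Lambda^2V)=2$, we have $W^{\mathfrak l}=0$. The same reasoning gives $(W\otimes X)^{\chi^a}=0$, and so $\Hom_\g(W\otimes X,X)=0$.

For $e\in\End_\g(X)$, extend the action on $X$ to $\mathfrak{gl}(n+1)$ by letting the identity matrix act as $(n+1)e$. The minors are skew in $p,r$ and in $q,s$, and they define a $\g$-map
\[
m:\Lambda^2V\otimes\Lambda^2V^*\otimes X\to X,
\]
which must vanish on $W\otimes X$. Its restriction to $\g\otimes X$ is determined by the operators $\sum_rm_{pqrr}$, $p\neq q$. For $e=0$ these are $fE_{pq}$ with some $f\in\End_\g(X)$. For general $e$, substitution shows that they are $(f+(n-1)e)E_{pq}$.

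Take $e=-f/(n-1)$. Then $m_{pqrs}$ acts as $\kappa(\delta_{pq}\delta_{rs}-\delta_{ps}\delta_{rq})$ for some $\kappa\in\End_\g(X)$. In particular \eqref{three} holds on $X$, and $\kappa=E_{pp}(E_{qq}+1)-E_{pq}E_{qp}$ for $p\neq q$. For distinct $p,q,r$, two applications of \eqref{three} give
\[
E_{pq}E_{qp}E_{pr}=E_{pr}(E_{qq}+1)(E_{pp}+1)=E_{pp}(E_{qq}+1)E_{pr}.
\]
So $\kappa E_{pr}=0$ for all $p\neq r$, whence $\kappa=0$. Thus $X$ is a $\D^E$-module.

On a simple $\D^E$-subquotient of $X$ the element $E$ is a scalar. Such a subquotient is therefore simple over $\g$, and by Theorem \ref{mathieu} it is $\g$-isomorphic to some $S_T[a]$. This isomorphism commutes with $E$. Hence $E-a$ is nilpotent on $X$, and Lemma \ref{weyl} applies.
\end{proof}

\section{Differential forms and translation functors}\label{trans}

For dominant integral $\lambda$, translation is an equivalence $\GB^{\chi_\lambda}_{\bar\nu}\to\GB^{\chi^0}_{\overline{\nu-\lambda}}$ \cite{BG}. Both it and its inverse preserve weight modules. From now on we therefore fix $\mu\in\h^*$ and put
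\[
J=J(\mu),\qquad \A=\GB^{\chi^0}_{\bar\mu}.
\]
Note that $\C\in\A$ exactly when $J=I$.

Identify $V$ with the span of $dt_0,\dots,dt_n$, and let $\iota_i$ denote contraction with $\partial_i$. For $M\in A_J$-mod put
\[
G_jM=M[-j]\otimes\Lambda^jV,\qquad 0\leq j\leq n+1.
\]
The de Rham and Koszul differentials
\[
d=\sum_i\partial_i\otimes(dt_i\wedge\,\cdot\,):G_j\to G_{j+1},\qquad
\iota=\sum_it_i\otimes\iota_i:G_{j+1}\to G_j
\]
commute with $\g$ and $R$. They satisfy $d^2=\iota^2=0$ and $d\iota+\iota d=E+j=z$ on $G_j$. Put $y=d\iota$, so that $y^2=zy$.

From now on the indices of the functors range over $1,\dots,n$. For these indices $G_j$ is exact. It takes values in $\A$ by Lemma \ref{count}(i): the constituents of $\Lambda^jV$ have highest weights $\tau=\e_1+\dots+\e_j$ and $\tau=\e_0+\dots+\e_{j-1}$, and in both cases $-j\e_0+\tau+\rho$ is a permutation of $\rho$.

Using Proposition \ref{wall}, define an exact functor $H_j:\A\to A_J$-mod by
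\[
(H_jX)[-j]=(X\otimes\Lambda^jV^*)^{\chi^{-j}}.
\]
It is both left and right adjoint to $G_j$. Let $\omega_j$ be the $j$-th fundamental weight. Then $\chi^{-j}=\chi_{-\omega_j}$, and $-\omega_j$ is an extremal weight of $\Lambda^jV^*$. So $H_j$ is translation to the $j$-th wall.

\begin{lemma}\label{triv}
If $H_jX=0$ for all $j$, then $X$ is trivial.
\end{lemma}

\begin{proof}
Since $\Ext^1_\g(\C,\C)=0$, we may assume that $X$ is simple. By Duflo's theorem \cite{Du}, $X$ has the same annihilator as a simple highest weight module $L(w\cdot0)$. The annihilator of $X\otimes\Lambda^jV^*$ depends only on that of $X$, so $L(w\cdot0)$ is also killed by translation to every wall. If $ws_j<w$ for the $j$-th simple reflection $s_j$, then its translation to the $j$-th wall is $L(w\cdot(-\omega_j))\neq0$ \cite[Theorem 7.9]{H}. Hence $w=1$ and $X=\C$.
\end{proof}

Fix a unit $\eta_j:\Id\to H_jG_j$ and a counit $\beta_j:G_jH_j\to\Id$ making $G_j$ left adjoint to $H_j$. Let $Z_{ij}$ be the $R$-module of natural transformations $G_j\to G_i$. For $a\in Z_{ij}$ define
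\[
\langle a\rangle=H_ja\circ\eta_j:\Id\to H_jG_i,\qquad
a^\vee=H_j\beta_i\circ\langle a\rangle H_i:H_i\to H_j.
\]
Both depend $R$-linearly on $a$. The adjunction identities give $1^\vee=1$ and, for composable $a,b,c$,
\begin{equation}\label{mates}
\begin{gathered}
(ba)^\vee=a^\vee b^\vee,\qquad H_jb\circ\langle a\rangle=\langle ba\rangle,\qquad
c^\vee G_i\circ\langle a\rangle=\langle ac\rangle,\\
\beta_jG_i\circ G_j\langle a\rangle=a.
\end{gathered}
\end{equation}
Put $B_{jj}=\{1,y\}$, $B_{j+1,j}=\{d\}$, $B_{j,j+1}=\{\iota\}$, and $B_{ij}=\varnothing$ if $|i-j|>1$.

\begin{lemma}\label{basis}
The map $(\langle b\rangle)_{b\in B_{ij}}:\Id^{\oplus B_{ij}}\to H_jG_i$ is an isomorphism. Consequently $B_{ij}$ is an $R$-basis of $Z_{ij}$.
\end{lemma}

\begin{proof}
First let $M$ be simple. Then $z=0$ on $G_jM$, so $y=d\iota=-\iota d$ and $y^2=0$ there. Choose $S\subset I$ with $|S|=j$, and indices $p\in S$, $q\notin S$. The coefficient of $dt_{(S\setminus\{p\})\cup\{q\}}$ in $y(m\otimes dt_S)$ is $\pm E_{pq}m$. Since $M[-j]$ is not trivial, $y\neq0$ on $G_jM$. Therefore $1$ and $y$ are linearly independent on $G_jM$, and $d$ and $\iota$ are nonzero on it. By adjunction, the map of the lemma is injective on $M$.

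By induction on length it is injective on every module, so its cokernel is an exact functor. By Lemma \ref{count}(ii), the weight multiplicities of $(H_jG_iF)[-j]$ equal $\dim\Hom_{\mathfrak l}(\Lambda^jV,\Lambda^iV)$. This number is $|B_{ij}|$, because $\Lambda^jV=\Lambda^j\C^n\oplus\Lambda^{j-1}\C^n$ over $\mathfrak l$. Hence the cokernel vanishes on $F$, and so on all modules.

The last assertion follows from $Z_{ij}\cong\Hom(\Id,H_jG_i)$ and $\End(\Id)=R$.
\end{proof}

Define $R$-linear maps $\tr:Z_{jj}\to R$ by $\tr(1)=0$ and $\tr(y)=(-1)^j$. Since $\iota d=z-y$, we have $\tr(ab)=\tr(ba)$ for $a\in Z_{ji}$ and $b\in Z_{ij}$. This pairing is perfect, and the basis of $Z_{ji}$ dual to $B_{ij}$ is given by
\begin{equation}\label{dual}
\begin{aligned}
&1^*=(-1)^j(y-z),&&y^*=(-1)^j&&\text{for }1,y\in Z_{jj},\\
&d^*=(-1)^{j+1}\iota,&&\iota^*=(-1)^{j+1}d&&\text{for }d\in Z_{j+1,j},\ \iota\in Z_{j,j+1}.
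\end{aligned}
\end{equation}

\begin{lemma}\label{normal}
There are a unit $\alpha_j:\Id\to G_jH_j$ and a counit $\pi_j:H_jG_j\to\Id$ making $H_j$ left adjoint to $G_j$, such that $\pi_j\circ\langle a\rangle=\tr(a)$ for all $a\in Z_{jj}$.
\end{lemma}

\begin{proof}
Take any counit $\pi$ and put $r(a)=\pi\circ\langle a\rangle\in R$. By adjunction and Lemma \ref{basis}, the map $a\mapsto\pi\circ H_ja$ is a bijection
\[
Z_{jj}\to\Hom(H_jG_j,\Id)=\Hom_R(Z_{jj},R).
\]
So the pairing $r(ab)$ is perfect. The pairing $\tr(ab)$ is perfect too, and $Z_{jj}$ is commutative. Hence $\tr(a)=r(ua)$ for some invertible $u\in Z_{jj}$. Then $\pi_j=\pi\circ H_ju$ is again a counit, and it has the required property.
\end{proof}

Below, a morphism $H_iX\to H_jX$ and its images under the functors $G_k$ are denoted by the same symbol. By naturality these images commute with $d$, $\iota$ and $y$.

\begin{proposition}\label{rel}
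For $X\in\A$ and $a\in Z_{ij}$ we have
\begin{align}
\beta_i\,a&=\beta_j\,a^\vee &&:\ G_jH_iX\to X,\label{r2}\\
a\,\alpha_j&=a^\vee\alpha_i &&:\ X\to G_iH_jX,\label{r3}\\
\alpha_i\beta_j&=\textstyle\sum_{b\in B_{ij}}b\,(b^*)^\vee &&:\ G_jH_jX\to G_iH_iX.\label{r4}
\end{align}
\end{proposition}

\begin{proof}
Identity \eqref{r2} says that $a^\vee$ is the mate of $a$ for the adjunctions $(\eta,\beta)$, which is its definition.

Identity \eqref{r3} says that $a^\vee$ is also the mate of $a$ for the adjunctions $(\alpha,\pi)$. This is equivalent to the equality $\pi_i\circ H_ia=\pi_j\circ a^\vee G_j$ of maps $H_iG_j\to\Id$. By Lemma \ref{basis} we may test it on $\langle b\rangle$, $b\in Z_{ji}$. By \eqref{mates} the two sides give $\tr(ab)$ and $\tr(ba)$, which agree.

A map $f:G_jH_jX\to G_iH_iX$ is determined by the composites $\pi_i\circ H_if\circ\langle c\rangle$, $c\in Z_{ji}$. For $f=\alpha_i\beta_j$ this composite is $H_i\beta_j\circ\langle c\rangle=c^\vee$. For $f=b\,(b^*)^\vee$ it is $\tr(bc)(b^*)^\vee$, by naturality of $\langle c\rangle$. Since $\sum_b\tr(bc)b^*=c$, this proves \eqref{r4}.
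\end{proof}

The map $H_j\alpha_j$ is split injective. So Lemma \ref{triv} shows that
\begin{equation}\label{ker}
\textstyle\bigcap_j\ker(\alpha_j:X\to G_jH_jX)\ \text{ is a trivial module.}
\end{equation}

The next formula recovers the action of $\g$ from the adjunction maps. For $x\in\g$ let $\hat x$ denote the operator $1\otimes x$ on $M[-j]\otimes\Lambda^jV$.

\begin{lemma}\label{cartan}
Every $x\in\g$ acts on $X\in\A$ as $\sum_{j=1}^n(-1)^j\beta_j\hat x\alpha_j$.
\end{lemma}

\begin{proof}
Denote the sum by $\sigma(x)$. The operator $\hat x$ commutes with every $a^\vee$. By \eqref{r4} and then \eqref{r3},
\begin{align*}
\alpha_i\sigma(x)&=(y+y^\vee-z)\hat x\alpha_i-d\,\iota^\vee\hat x\alpha_{i-1}+\iota\,d^\vee\hat x\alpha_{i+1}\\
&=(d\iota\hat x-\hat x\iota d-d\hat x\iota+\iota\hat xd)\alpha_i
=\big(d[\iota,\hat x]+[\iota,\hat x]d\big)\alpha_i.
\end{align*}
For $i=1$ or $i=n$ one term of the first line is absent. The corresponding term of the second line is zero, since $x$ kills $\Lambda^0V$ and $\Lambda^{n+1}V$.

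The operator $[\iota,\hat x]$ is contraction with the vector field $x$. By Cartan's formula the last expression therefore equals $x\alpha_i=\alpha_ix$. By \eqref{ker}, the formula $x\otimes v\mapsto xv-\sigma(x)v$ defines a $\g$-map from $\g\otimes X$ to a trivial module. This map is zero, because the central character of $\g^*$ is not $\chi^0$.
\end{proof}

\section{The structure of $\GB^\chi_{\bar\nu}$ and $\B^\chi_{\bar\nu}$ for regular integral $\chi$}\label{reg}

We first rewrite the definition of $\K_J$. By Lemma \ref{basis}, the relations (R1) say exactly that
\[
d^\vee=\psi,\qquad\iota^\vee=\varphi,\qquad y^\vee=\varphi\psi
\]
extend to $R$-linear maps $Z_{ij}\to\Hom_{A_J}(Y_i,Y_j)$ with $1^\vee=1$ and $(ba)^\vee=a^\vee b^\vee$.

If $J=I$, then $\mu^T=-\sum_{i\in T}\e_i$, and so
\[
(G_jM)^{(0)}=\bigoplus_{|T|=j}M_T\otimes dt_T=C^j(M).
\]
On these spaces $d$ and $\iota$ are the maps defined in the introduction. The relations (R2) and (R3) are \eqref{r2} and \eqref{r3} for $a=d,\iota$, and they imply these identities for all $a$ by multiplicativity. By \eqref{dual}, the relations (R4) are \eqref{r4}.

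Proposition \ref{rel} therefore gives an exact functor $\Phi:\A\to\K_J$ with
\[
(\Phi X)_j=H_jX,\qquad\text{and}\qquad(\Phi X)_*=X^{(0)}\ \text{ if }J=I.
\]
It is faithful by Lemma \ref{triv}. We will prove that it is an equivalence. When $J\neq I$, all statements below about the vertex $*$ are to be omitted.

Call $Y\in\K_J$ \emph{trivial} if all $Y_j$ vanish. The trivial objects are the images of the trivial modules, and every extension of one trivial object by another splits.

\begin{lemma}\label{pq}
For $Y\in\K_J$ and each $j$ there are morphisms $p^j:\Phi G_jY_j\to Y$ and $q^j:Y\to\Phi G_jY_j$, natural in $Y$, whose $j$-th components are surjective and injective, respectively. If $Y=\Phi X$, then $p^j=\Phi(\beta_j)$.
\end{lemma}

\begin{proof}
Put $M=Y_j$. Lemma \ref{basis} identifies $(\Phi G_jM)_i$ with $Z_{ji}\otimes_RM$ by $a\otimes m\mapsto\langle a\rangle m$, and $(\Phi G_jM)_*=C^j(M)$. The structure maps of $\Phi G_jM$ are
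\[
c^\vee(a\otimes m)=ac\otimes m,\qquad
\beta_i(a\otimes m')=am',\qquad
\alpha_i(m'')=\sum_{b\in B_{ij}}b^*\otimes bm'',
\]
for $m\in M$, $m'\in C^i(M)$ and $m''\in C^j(M)$. The first two formulas come from \eqref{mates}. The third is \eqref{r4} applied to $1\otimes m''$.

Define $p=p^j$ by $p_i(a\otimes m)=a^\vee m$ and $p_*=\beta_j$. It commutes with the maps $c^\vee$. It commutes with $\beta_i$ by \eqref{r2} for $Y$, and with $\alpha_i$ by \eqref{r4} for $Y$. We have $p_j(1\otimes m)=m$. The last assertion of the lemma is the definition of $a^\vee$.

Define $q=q^j$ by $q_i(m)=\sum_{b\in B_{ij}}b^*\otimes b^\vee m$ and $q_*=\alpha_j$. Use the trace to identify $Z_{ji}\otimes_RM$ with $\Hom_R(Z_{ij},M)$. Then
\[
q_i(m)(b)=b^\vee m,\qquad(c^\vee f)(b)=f(cb),\qquad\alpha_i(m'')(b)=bm''.
\]
So $q$ commutes with the maps $c^\vee$, and it commutes with $\alpha_i$ by \eqref{r3} for $Y$. Moreover
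\[
\beta_iq_i=\sum_{b\in B_{ij}}b^*b^\vee=\alpha_j\beta_i,
\]
by \eqref{r4} for $Y$, since that sum does not depend on the choice of dual bases. Finally, $q_j(m)(1)=m$.
\end{proof}

For $Y\in\K_J$ let $Y'$ be the sum of the images of the $p^j$, and let $Y''$ be the intersection of the kernels of the $q^j$. Both $Y/Y'$ and $Y''$ are trivial.

\begin{lemma}\label{sub}
Every subobject of $\Phi X$ equals $\Phi X_0$ for a submodule $X_0\subset X$. The functor $\Phi$ is full.
\end{lemma}

\begin{proof}
Let $Y\subset\Phi X$ and $X_1=\sum_j\beta_j(G_jY_j)\subset X$. By Lemma \ref{pq} we have $\Phi X_1=Y'$. Replacing $X$ by $X/X_1$, we may assume that $Y$ is trivial. Then $Y_*\subset X^{(0)}$ is killed by all $\alpha_j$. By \eqref{ker} it is a trivial submodule of $X$, and its image under $\Phi$ is $Y$.

Now let $f:\Phi X\to\Phi\widetilde X$ be a morphism. Its graph is $\Phi X_0$ for some $X_0\subset X\oplus\widetilde X$. The projection $X_0\to X$ is an isomorphism, because $\Phi$ is exact and faithful. So $X_0$ is the graph of a homomorphism whose image under $\Phi$ is $f$.
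\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
It remains to show that every $Y\in\K_J$ lies in the essential image of $\Phi$. By Lemma \ref{sub} this image is closed under subobjects, quotients and finite direct sums. Hence it contains $Y'$ and $Y/Y''$. If $J\neq I$, then $Y=Y'$ and we are done.

Let $J=I$ and put $N=Y'\cap Y''$. Then $Y/N$ embeds in $Y/Y'\oplus Y/Y''$, so it also lies in the image. Write
\[
Y'=\Phi X',\qquad N=\Phi X_0,\qquad Y/Y'=\Phi X_1,
\]
where $X_0\subset X'$ and $X_1$ are trivial modules. Since $\Phi$ is exact and fully faithful, the extension
\[
0\to Y'/N\to Y/N\to Y/Y'\to0
\]
comes from a class in $\Ext^1_\g(X_1,X'/X_0)$. Whitehead's lemma $H^2(\g,\C)=0$ gives $\Ext^2_\g(X_1,X_0)=0$. So this class lifts to an extension $0\to X'\to X\to X_1\to0$ of $\g$-modules, and $X\in\A$.

The classes of $\Phi X$ and $Y$ in $\Ext^1_{\K_I}(Y/Y',Y')$ have the same image in $\Ext^1_{\K_I}(Y/Y',Y'/N)$. Their difference therefore comes from $\Ext^1_{\K_I}(Y/Y',N)$. This group is zero, since both objects are trivial. Thus $Y\cong\Phi X$.
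\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
For $h=\sum h_iE_{ii}\in\h$, the nilpotent part $h_{\rm nil}$ of $h$ on $X$ is a $\g$-endomorphism. The module $X$ is a weight module exactly when $\Phi(h_{\rm nil})=0$ for all $h$.

Since $\Lambda^jV^*$ is a weight module, $H_j(h_{\rm nil})$ is the nilpotent part of $h$ on $(H_jX)[-j]$. By Proposition \ref{wall} it equals $\sum h_iz_i$. If $J=I$, then $h_{\rm nil}=h$ on $X^{(0)}$, and $\hat h$ acts on $M_T\otimes dt_T$ by $\sum_{i\in T}h_i$. So Lemma \ref{cartan} gives
\[
h|_{X^{(0)}}=\sum_{i\in I}h_i\sum_{T\ni i}(-1)^{|T|}\beta_T\alpha_T.
\]
These expressions vanish for all $h$ with $\sum h_i=0$ exactly under the conditions stated in (b).
\end{proof}

\section{Extensions between simple modules and representation type}\label{ext}

Give the arrows of the double of $\Gamma_J$ degree $1$ and the $z_i$ degree $2$. All the relations are then homogeneous. By (R4), (R1) and \eqref{cube}, a path between vertices other than $*$ is a combination of the finitely many elements $s_{T',T}\,b^\vee$, $b\in B_{ij}$, with homogeneous coefficients in $R$. Hence all sufficiently long paths vanish on any given object of $\K_J$, and the simple objects are one-dimensional.

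Let $L_{j,T}\in\A$ be the simple module at the vertex $(j,T)$, and let $L_*=\C$. There are $n2^{|J|}$ simple modules if $J\neq I$, and $n(2^{n+1}-2)+1$ if $J=I$. The description of $\Phi G_jM$ in Lemma \ref{pq} shows that $L_{j,T}$ is the image of $d\iota$ on $S_T[-j]\otimes\Lambda^jV$.

\begin{proposition}\label{extq}
(i) Let $v\neq w$ be vertices of $\Gamma_J$. In both $\B$ and $\GB$, the space $\Ext^1(L_v,L_w)$ is one-dimensional if $v$ and $w$ are adjacent, and zero otherwise.

(ii) If $J\neq\varnothing$, no simple module of $\A$ has a nonsplit self-extension in $\B$.

(iii) If $J\neq I$, then $\dim\Ext^1_\g(L_{j,T},L_{j,T})$ is $n+1-|J|$ for $j=1,n$, and $n-|J|$ for the other $j$. If $J=I$, it is $1$ when $(j,|T|)$ is $(1,n)$ or $(n,1)$, and $0$ otherwise.
\end{proposition}

\begin{proof}
On a two-dimensional object supported at two different vertices, the $z_i$ and all paths of length two vanish. So the relations, including those of Theorem \ref{main}(b), put no condition on a single nonzero arrow. This gives (i).

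A self-extension at $(j,T)$ is given by $z_i=c_iN$, where $N$ is a fixed nonzero nilpotent operator on $\C^2$ and all other arrows are zero. The relations of $A_J$ require $c_i=0$ whenever $T\triangle\{i\}\in\PP_J$. The relations (R1) require $\sum c_i=0$ if $1<j<n$. The relations (R4) require $\sum c_i=0$ if $J=I$ and $|T|=j$. There are no other conditions, and counting solutions gives (iii).

In $\B$ all $c_i$ are equal, and one of them vanishes if $J\neq\varnothing$. Since $\C$ has no nonsplit self-extension, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The graph $\Gamma_J$ is connected, so both categories are blocks by Proposition \ref{extq}(i).

Let $J=\varnothing$. The weight block is the tame block of \cite{GS1}. The objects of $\K_\varnothing$ supported at $(1,\varnothing)$ are arbitrary finite-dimensional $R$-modules, so $\K_\varnothing$ is wild.

Let $J\neq\varnothing$. It suffices to show that the weight block is wild. The graph $\Gamma_J$ is bipartite: give $(j,T)$ the parity of $j+|T|$, and make $*$ odd. Orient each edge from its even end to its odd end. Any representation of this quiver, extended by zero on the reverse arrows and on the $z_i$, satisfies all the relations. This embeds the representations of the quiver fully into the weight block. Unless $n=2$ and $|J|=1$, the connected graph $\Gamma_J$ properly contains a cycle of length four. It is then neither a Dynkin nor an extended Dynkin diagram, so the quiver is wild.

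Finally let $n=2$ and $|J|=1$. Take a representation
\[
U_0\xrightarrow{\ f\ }U_1\overset{g,\,g'}{\rightrightarrows}U_2
\]
of the wild quiver $\bullet\to\bullet\rightrightarrows\bullet$ such that $U_2=gU_1+g'U_1$. Every indecomposable representation except the simple one at the sink has this property. Put
\[
Y_{1,\varnothing}=U_0\oplus U_2,\qquad Y_{1,J}=Y_{2,\varnothing}=Y_{2,J}=U_1.
\]
Let both arrows leaving $(1,\varnothing)$ be $f$ on $U_0$ and zero on $U_2$, and let the two arrows entering it be $g$ and $g'$. Let both arrows entering $(2,J)$ be the identity, and let those leaving it be zero. Define every $z_i$ to be $s^2$, where $s=s_{J,\varnothing}+s_{\varnothing,J}$.

Then $s$ commutes with $\varphi$ and $\psi$, and all paths of length three vanish. So $Y$ is an object of the weight block. A morphism $Y\to\widetilde Y$ between two such objects consists of a morphism of the quiver representations and an arbitrary linear map $U_0\to\widetilde U_2$. The latter maps form an ideal with square zero. Thus the construction preserves indecomposability and reflects isomorphism classes, and the block is wild.
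\end{proof}

\end{document}
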